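\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\motion}{motion}

\title{A short proof of a motion bound for distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{distance-regular graph, motion, clique geometry, Johnson graph, Hamming graph}

\begin{document}

\begin{abstract}
	The motion of a graph is the least number of vertices moved by a nonidentity automorphism.
	Pyber and Skresanov, building on two papers of Kivva, showed that a distance-regular graph with \( n \) vertices and diameter \( d \geq 3 \)
	has motion at least \( Cn/d^6 \), apart from the Johnson, Hamming and crown graphs.
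	We give a short self-contained proof of this theorem, with the better bound \( n/(3d^3) \).
	The proof needs no reduction to primitive graphs, no estimate for the second eigenvalue and no classification theorem:
	the coordinates of the Johnson and Hamming graphs are constructed directly.
\end{abstract}

\maketitle

\section{Introduction}

The minimal degree of a permutation group is the least number of points moved by one of its nonidentity elements.
Primitive groups of small minimal degree have been studied since the nineteenth century, and Liebeck and Saxl~\cite{liebeckSaxl}
determined those of degree \( n \) and minimal degree below \( n/3 \) with the help of the classification of finite simple groups.

For a graph \( G \), the minimal degree of \( \Aut(G) \) is called the \emph{motion} of \( G \) and is written \( \motion(G) \)
(it is infinite if the group is trivial). Babai~\cite{babaiSRG} showed that regularity can take the place of symmetry here:
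with explicit exceptions, a strongly regular graph on \( n \) vertices has motion at least \( n/8 \).
He conjectured that a linear bound also holds for primitive distance-regular graphs of larger diameter, other than the Johnson and Hamming graphs.

Kivva~\cite{kivvaGap, kivvaJH} proved this for each fixed diameter, and covered the imprimitive graphs too.
These add one family of exceptions, the \emph{crown graphs}, that is, the graphs \( K_{r,r} \) with a perfect matching deleted.
Pyber and Skresanov then made the dependence on the diameter polynomial.

\begin{proposition}[{\cite[Theorem~1.4]{ps}}]\label{old}
	There is an absolute constant \( C > 0 \) such that every distance-regular graph with \( n \) vertices and diameter \( d \geq 3 \),
	other than a Johnson, Hamming or crown graph, has motion at least \( Cn/d^6 \).
\end{proposition}

Their proof uses theorems of Metsch~\cite{metsch} and of Koolen and Bang~\cite{kb}, Cheeger's inequality, and Kivva's spectral characterizations
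of Johnson and Hamming graphs. The latter depend on the classification of graphs with smallest eigenvalue \( -2 \) and on Egawa's theorem.
Imprimitive graphs are handled by halving and folding, which brings in Babai's theorem, the determination of certain antipodal covers,
and separate arguments in diameters 3 and~4.

We prove a stronger bound, taking for granted only the basic properties of intersection numbers listed in Subsection~\ref{pDrg}.

\begin{theorem}\label{main}
	Let \( G \) be a distance-regular graph with \( n \) vertices and diameter \( d \geq 3 \). If \( G \) is not a Johnson, Hamming or crown graph, then
	\[ \motion(G) \geq \frac{n}{3d^3}. \]
\end{theorem}

Pyber~\cite{pyber} proved that \( d \leq 5 \log_2 n \) when the valency exceeds two, so the following is immediate.

\begin{corollary}
	If the graph in Theorem~\ref{main} has valency at least three, then its motion is at least \( n/(375 (\log_2 n)^3) \).
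\end{corollary}

A \emph{clique geometry} is a family of maximal cliques, called \emph{lines}, such that each edge lies in exactly one line.
As in~\cite{ps}, we apply an edge expansion bound to the support of an automorphism, and so find a clique geometry with some number \( m \) of lines through each vertex.
The estimate obtained in~\cite{ps} is \( m \leq 5d \). Our main observation is that, if no constant factors are given away, expansion yields \( m \leq d \).
This is the extremal value, and an elementary argument then identifies the graph.

\begin{theorem}\label{char}
	Let \( G \) be a distance-regular graph of diameter \( d \geq 3 \) with \( c_2 \geq 2 \). Suppose that \( G \) has a clique geometry
	with \( m \) lines through each vertex and \( s+1 \) vertices on each line. If \( m \leq d \) and \( s \geq mc_3 \),
	then \( G \) is the Johnson graph \( J(s+d, d) \) or the Hamming graph \( H(d, s+1) \).
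\end{theorem}

Theorem~\ref{char} replaces the characterizations in~\cite{kivvaJH}. Its closest predecessor is due to Bang~\cite{bang}, who showed,
with no assumption on \( s \), that a geometric distance-regular graph containing an induced \( K_{2,1,1} \) satisfies \( d \leq m \), with equality only for Johnson graphs.
A threshold for the line size similar to ours occurs in the work of Lv and Koolen~\cite[Theorem~6]{lk}, and Terwilliger's diameter bound
\cite[Section~5.2]{bcn} is an older extremal result of the same kind. Our proof treats both families at once.
It matches up the lines through adjacent vertices and then embeds the graph isometrically in a Johnson graph,
in the spirit of Djokovi\'c's half-space construction for hypercubes~\cite{djokovic}.

The paper is organized as follows. Section~\ref{prel} contains notation (Subsection~\ref{pDrg}), two counting lemmas (Subsection~\ref{pMotion})
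and the facts we need on clique geometries (Subsection~\ref{pGeom}). The methods of that section are known, but we include the proofs.
Theorem~\ref{char} is proved in Section~\ref{schar}, and Theorem~\ref{main} in Section~\ref{smain}.

\section{Preliminaries}\label{prel}

\subsection{Distance-regular graphs}\label{pDrg}

Throughout, \( G \) is a distance-regular graph of valency \( k \) and diameter \( d \geq 3 \) on a set \( V \) of \( n \) vertices.
Thus, if \( d(x,y) = i \), then \( y \) has exactly \( c_i \) neighbors at distance \( i-1 \) from \( x \) and exactly \( b_i \) neighbors at distance \( i+1 \) from~\( x \).
Adjacent vertices have \( \lambda = k - b_1 - 1 \) common neighbors, and vertices at distance two have \( \mu = c_2 \).

We use the following facts from~\cite[Section~4.1]{bcn}. The number of vertices at distance \( i \) from \( x \) and \( j \) from \( y \) depends only on \( i \), \( j \) and \( d(x,y) \).
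The \( (x,y) \)-entry of a polynomial in the adjacency matrix depends only on \( d(x,y) \). The sequence \( c_i \) is nondecreasing.
The number \( k_i \) of vertices at distance \( i \) from a given vertex is constant, and \( k_2 = kb_1/\mu \leq k^2/\mu \). Put
\[ n_3 = k_3 + \dots + k_d, \qquad \bar d = \frac{1}{n} \sum_{i=0}^d i k_i. \]
So \( \bar d \leq d \) is the average distance in \( G \). The distance \( d(x,L) \) from a vertex to a set is the distance to its nearest member.

The vertices of the \emph{Johnson graph} \( J(r,d) \), \( r \geq 2d \), are the \( d \)-subsets of an \( r \)-set, adjacent when they share \( d-1 \) elements.
The vertices of the \emph{Hamming graph} \( H(d,r) \) are the transversals of \( d \) disjoint \( r \)-sets, with the same rule of adjacency.
Both graphs are connected, and their valencies are \( d(r-d) \) and \( d(r-1) \).

\subsection{Expansion and motion}\label{pMotion}

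The first lemma is the geodesic count of Babai and Szegedy~\cite{szegedy}, which was carried over to distance-regular graphs in~\cite{ps}.
We need it with the average distance and with the exact constant.

\begin{lemma}\label{expand}
	Every set \( U \) of \( \beta n > 0 \) vertices contains a vertex with at least \( (1-\beta)k/\bar d \) neighbors outside \( U \).
\end{lemma}
\begin{proof}
	Choose \( x, y \in V \) uniformly and independently, and then a uniformly random geodesic from \( x \) to \( y \).
	Any pair at distance \( i \) is joined by \( c_1 \cdots c_i \) geodesics, so, given \( d(x,y) = i \), all geodesics of length \( i \) are equally likely.
	A geodesic of length \( t \) can be prolonged at either end in \( b_t \) ways. Hence each of the \( nk \) directed edges is the \( j \)-th edge
	of exactly \( b_1 \cdots b_{i-1} \) geodesics of length \( i \), for \( 1 \leq j \leq i \), and so the \( j \)-th edge of our geodesic is uniformly distributed.

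	Let \( e \) be the number of edges from \( U \) to \( V \setminus U \). The expected number of times the geodesic leaves \( U \) is therefore \( \bar d e/(nk) \).
	It is at least the probability \( \beta(1-\beta) \) that \( x \in U \) and \( y \notin U \). Thus \( e/|U| \geq (1-\beta)k/\bar d \).
\end{proof}

Following Babai~\cite{babai}, for vertices \( x, y \) at distance \( i \) let \( D_i \) be the number of vertices \( z \) with \( d(x,z) \neq d(y,z) \).
An automorphism taking \( x \) to \( y \) moves every such~\( z \), so it moves at least \( D_i \) vertices.

\begin{lemma}\label{dist}
	The following inequalities hold.
	\begin{enumerate}
		\item \( D_1 \geq \mu n/k \) and \( D_1 \geq 2c_3 n_3/k \).
		\item \( D_2 \geq 2\mu^2 n_3/k^2 \).
		\item If \( G \) is not bipartite, then \( D_2 \geq D_1/d \).
	\end{enumerate}
\end{lemma}
\begin{proof}
	Fix \( x \) and \( h \in \{1,2\} \), and count the pairs \( (y,z) \) with \( d(x,y) = h \) and \( d(y,z) = d(x,z) - h \).
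	By the symmetry between \( x \) and \( y \), each \( y \) occurs in at most \( D_h/2 \) pairs.
	If \( d(x,z) = i \), then \( z \) occurs in \( c_i \) pairs for \( h = 1 \), and in at least \( c_{i-1} \) pairs for \( h = 2 \), \( i \geq 3 \). Hence
	\[ kD_1 \geq 2\sum_{i=1}^d k_i c_i, \qquad k_2 D_2 \geq 2\mu n_3. \]
	The second inequality gives (2). The sum in the first is at least \( c_3n_3 \) and at least \( \mu(n-k-1) \).
	Vertices at distance three have disjoint closed neighborhoods, so \( n-k-1 \geq n/2 \), and (1) follows.

	If some two adjacent vertices are linked by \( r \) jumps, each between vertices at distance two, then \( D_1 \leq rD_2 \).
	So for (3) it is enough to find such a chain with \( r \leq d \).
	Suppose that \( \lambda = 0 \). As \( G \) is not bipartite, the ends of some edge are equidistant from some vertex, and so are joined by a walk of even length at most \( 2d \).
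	Every second vertex of this walk gives the chain, once repetitions are omitted.
	If \( \lambda > 0 \), take a geodesic \( x_0, x_1, x_2, x_3 \) and a common neighbor \( y \) of \( x_0 \) and \( x_1 \).
	Then \( y, x_3, x_1 \) is a chain if \( y \) is adjacent to \( x_2 \), and \( y, x_2, x_0 \) is a chain if it is not.
\end{proof}

\subsection{Clique geometries}\label{pGeom}

A vertex outside a maximal clique is nonadjacent to some member of it, and therefore has at most \( \mu \) neighbors in the clique.
The next lemma is a form of the claw argument of Bose~\cite{bose} and Metsch~\cite{metsch}; compare~\cite[Proposition~9.9]{dkt}.

\begin{lemma}\label{lines}
	Suppose that \( k \leq (\bar d + \frac14)\lambda \) and \( \binom{d+1}{2}\mu < \lambda/4 \).
	Then the maximal cliques with more than \( 3\lambda/4 + 1 \) vertices form a clique geometry.
	Every vertex lies on the same number \( m \) of lines, and \( m < \bar d + \frac12 \); in particular, \( m \leq d \).
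\end{lemma}
\begin{proof}
	Call these cliques lines. Two lines share at most \( \mu \) vertices. If they shared an edge, their union would have at most \( \lambda + 2 \) vertices,
	giving \( 3\lambda/2 + 2 - \mu \leq \lambda + 2 \), which is false. So an edge lies in at most one line.

	Fix a vertex \( w \) and a largest set \( y_1, \dots, y_m \) of pairwise nonadjacent neighbors of~\( w \).
	Let \( Y_j \) consist of \( y_j \) and the common neighbors of \( w \) and \( y_j \). These sets have size \( \lambda + 1 \),
	cover the neighborhood of \( w \), and meet pairwise in at most \( \mu \) vertices. For \( r = \min\{m, d+1\} \) we get
	\[ k \geq r(\lambda+1) - \binom{r}{2}\mu > r(\lambda+1) - \frac{\lambda}{4}. \]
	Hence \( r < \bar d + \frac12 \), so \( r = m \leq d \). Since also \( k \leq m(\lambda+1) \), the number \( m = \lceil k/(\lambda+1) \rceil \) does not depend on \( w \).

	Let \( Z \) be the set of vertices lying in more than one \( Y_j \), so that \( |Z| \leq \binom{m}{2}\mu < \lambda/4 \).
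	The set \( Y_j \setminus Z \) is a clique, since two nonadjacent vertices of it could replace \( y_j \) and enlarge our set.
	Together with \( w \) it extends to a line \( L_j \). These \( m \) lines are distinct, as \( y_j \in L_j \).
	A neighbor of \( w \) lying on none of them would have at most \( m\mu + |Z| < \lambda \) common neighbors with \( w \), which is impossible.
	So \( L_1, \dots, L_m \) cover the edges at \( w \), and there is no other line through \( w \).
\end{proof}

The regularity described in the next lemma is standard; see~\cite{bhk}, \cite[Section~4]{kb} and \cite[Proposition~9.8]{dkt}.

\begin{lemma}\label{regular}
	Suppose that \( G \) has a clique geometry with exactly \( m \) lines through each vertex and more than \( m \) vertices on each line.
	Then all lines have the same size \( s+1 \), so \( k = ms \), and there are integers \( \psi_i \), \( \tau_i \) with the following properties.
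	\begin{enumerate}
		\item If \( L \) is a line and \( d(x,L) = i \), then exactly \( \psi_i \) vertices of \( L \) are at distance \( i \) from \( x \).
			Here \( \psi_i \leq s \), so \( L \) also has vertices at distance \( i+1 \) from \( x \).
		\item If \( d(x,w) = i \), then exactly \( \tau_i \) lines through \( w \) are at distance \( i-1 \) from \( x \).
			Here \( \tau_0 = 0 \), \( \tau_d = m \), and \( c_i = \tau_i \psi_{i-1} \) for \( i \geq 1 \).
		\item \( \psi_1 \leq \tau_2 < m \). In particular, if \( \mu \geq 2 \), then \( \tau_2 \geq 2 \) and \( m \geq 3 \).
	\end{enumerate}
\end{lemma}
\begin{proof}
	Let \( A \) be the adjacency matrix and \( B \) the vertex-line incidence matrix, so that \( BB^T = A + mI \).
	There are fewer lines than vertices, hence \( \ker(A+mI) = \ker B^T \) is nonzero. The orthogonal projection \( E \) onto this space is a polynomial in \( A \),
	so \( E_{xy} = u_{d(x,y)} \) for some reals \( u_i \), and \( u_0 > 0 \). From \( EB = 0 \) we get
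	\[ \sum_{y \in L} u_{d(x,y)} = 0 \quad \text{for every vertex } x \text{ and every line } L. \]
	Taking \( x \in L \) shows that \( |L| = 1 - u_0/u_1 \) is constant. For each \( i < d \) some line has vertices at distances \( i \) and \( i+1 \) from \( x \),
	so by induction the \( u_i \) are nonzero and alternate in sign. Hence no line has all its vertices at one distance from~\( x \),
	and the equation \( \psi_i u_i + (s+1-\psi_i)u_{i+1} = 0 \) determines \( \psi_i \). This proves (1).

	In (2), each line through \( w \) at distance \( i-1 \) from \( x \) contains \( \psi_{i-1} \) of the \( c_i \) neighbors of \( w \) that are closer to \( x \),
	and the other lines through \( w \) contain none. By (1), no line is at distance \( d \) from \( x \), so \( \tau_d = m \).

	For (3), take a line \( L \) at distance 1 from \( x \), and \( w \in L \) with \( d(x,w) = 2 \).
	The \( \psi_1 \) neighbors of \( x \) on \( L \) lie on different lines through \( x \), each at distance 1 from~\( w \). So \( \psi_1 \leq \tau_2 \).
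	Finally, \( \tau_2 < m \) because \( b_2 > 0 \), and \( \mu = \tau_2\psi_1 \leq \tau_2^2 \).
\end{proof}

\section{Proof of Theorem~\ref{char}}\label{schar}

Let \( G \) satisfy the hypotheses of the theorem. Lemma~\ref{regular} applies and gives \( \tau_2 \geq 2 \), \( m \geq 3 \) and \( \psi_1, \psi_2 \leq c_3 \).
Call two lines \emph{close} if every vertex of either is within distance 1 of the other line. Intersecting lines are close,
and the distances from a vertex to two close lines differ by at most 1.

In the next three lemmas, \( w \) and \( v \) are distinct vertices of a line \( K \), and \( M \neq K \) is a line through \( w \).

\begin{lemma}\label{close}
	The line \( M \) is close to exactly \( \tau_2 - 1 \) lines \( N \neq K \) through \( v \).
\end{lemma}
\begin{proof}
	Let \( N \neq K \) be a line through \( v \) that is not close to \( M \), and hence is disjoint from \( M \).
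	Let \( M_N \) be the set of vertices of \( M \) with a neighbor in \( N \), and define \( N_M \) symmetrically.
	Each vertex of either set has \( \psi_1 \) neighbors in the other, so \( |M_N| = |N_M| \). As the lines are not close, there is a vertex in \( M \setminus M_N \).
	It is at distance 2 from \( N \) and from every vertex of \( N_M \). Therefore \( |M_N| = |N_M| \leq \psi_2 \).

	Since \( \psi_1 + (m-1)\psi_2 \leq mc_3 < |M| \), some \( p \in M \) is not adjacent to \( v \) and lies in none of these sets \( M_N \).
	Then \( d(p,v) = 2 \), and the \( \tau_2 \) lines through \( v \) at distance 1 from \( p \) are \( K \) and the other lines through \( v \) that are close to \( M \).
\end{proof}

For any line \( L \) and \( y \in L \) put
\[ F(y,L) = \{ x \in V \mid d(x,L) = d(x,y) \}. \]
These sets will be our coordinates. In a Hamming graph such a set consists of the words with a given letter in a given position,
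and in a Johnson graph of the subsets containing a given element.

\begin{lemma}\label{match}
	We have \( m = d \) and \( \tau_i = i \) for all \( i \). Consequently there is a unique line \( T_{wv}(M) \neq K \) through \( v \) that is close to \( M \).
	If \( d(x,w) \neq d(x,v) \), then \( x \in F(w,M) \) if and only if \( x \in F(v, T_{wv}(M)) \).
\end{lemma}
\begin{proof}
	By Lemma~\ref{close}, closeness defines a regular bipartite graph of valency \( \tau_2 - 1 > 0 \) between the lines other than \( K \) through \( w \) and those through \( v \).
	Let \( d(x,w) = i \) and \( d(x,v) = i+1 \), so that \( d(x,K) = i \). Let \( \mathcal M \) be the set of the \( \tau_i \) lines through \( w \) at distance \( i-1 \) from \( x \),
	and \( \mathcal N \) the set of the \( \tau_{i+1} - 1 \) lines other than \( K \) through \( v \) at distance \( i \) from \( x \).
	In the bipartite graph all neighbors of \( \mathcal M \) lie in \( \mathcal N \). Counting edges gives \( |\mathcal M| \leq |\mathcal N| \), that is,
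	\( \tau_{i+1} \geq \tau_i + 1 \).

	Such \( x, w, v \) exist for every \( i < d \), while \( \tau_0 = 0 \) and \( \tau_d = m \leq d \). Hence \( m = d \) and \( \tau_i = i \) for all \( i \).
	Now the bipartite graph is a perfect matching and \( |\mathcal M| = |\mathcal N| \), so \( \mathcal M \) is matched onto \( \mathcal N \).
	This is the last assertion, which is symmetric in \( w \) and \( v \).
\end{proof}

Since \( \tau_2 = 2 \), we have \( \psi_1 \in \{1, 2\} \) and \( \mu = 2\psi_1 \). It also follows that
\begin{equation}\label{two}
	\parbox{0.82\textwidth}{if \( p \in M \) is not adjacent to \( v \), then the only lines through \( v \) within distance 1 of \( p \) are \( K \) and \( T_{wv}(M) \).}
\end{equation}

\begin{lemma}\label{coord}
	\( F(w,M) = F(v, T_{wv}(M)) \).
\end{lemma}
\begin{proof}
	Put \( N = T_{wv}(M) \). By Lemma~\ref{match} we need only consider vertices \( x \) with \( d(x,w) = d(x,v) \).
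	Lemma~\ref{regular}(1) provides \( z \in K \) at a different distance from~\( x \). Put \( P = T_{wz}(M) \).
	It suffices to prove that \( P = T_{vz}(N) \), for then, by Lemma~\ref{match}, both \( x \in F(w,M) \) and \( x \in F(v,N) \) are equivalent to \( x \in F(z,P) \).

	As \( |M| > mc_3 > 2\psi_1 \), we can choose \( p \in M \) adjacent to neither \( v \) nor \( z \).
	The line \( K' = T_{wp}(K) \) passes through \( p \), so it contains neither \( v \) nor \( z \).
	By~\eqref{two}, every common neighbor of \( p \) and \( v \) lies on one of \( K, N \) and on one of \( M, K' \).
	Each of these four lines contains exactly \( \psi_1 \) common neighbors, and two lines share at most one vertex.
	If \( \psi_1 = 1 \), the two common neighbors are therefore \( w \in K \cap M \) and a vertex of \( N \cap K' \).
	If \( \psi_1 = 2 \), each of \( K, N \) meets each of \( M, K' \). In both cases \( N \) meets \( K' \) in a vertex \( q \).
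	The same argument with \( z \) in place of \( v \) shows that \( P \) meets \( K' \), so \( d(q,P) \leq 1 \).

	The neighbors of \( q \) on \( K \) are \( v \) and, if \( \psi_1 = 2 \), the vertex of \( K \cap K' \). Thus \( q \) is not adjacent to \( z \).
	Applying~\eqref{two} to \( q \in N \) and \( z \), we get \( P = T_{vz}(N) \).
\end{proof}

\noindent\emph{Proof of Theorem~\ref{char}.}
To each vertex \( w \) assign the set
\[ \widehat w = \{ F(w,L) \mid L \text{ is a line through } w \}. \]
It has \( d \) distinct members, because a neighbor of \( w \) on \( L \) lies in all of them except \( F(w,L) \). We claim that
\[ |\widehat w \cap \widehat x| = d - d(w,x) \quad \text{for all } w, x \in V. \]
By Lemma~\ref{coord}, each step of a geodesic from \( w \) to \( x \) replaces at most one member, so the left side is at least the right.
Conversely, every member of \( \widehat x \) contains \( x \), while only \( m - \tau_{d(w,x)} = d - d(w,x) \) members of \( \widehat w \) do.

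We may thus identify each vertex \( w \) with the \( d \)-set \( \widehat w \), two vertices being adjacent exactly when they share \( d-1 \) elements.
Write \( w = \{ e_1, \dots, e_d \} \). By Lemma~\ref{coord}, the \( j \)-th line through \( w \) consists of the vertices containing \( w - e_j \). So it has the form
\[ \{ w - e_j + f \mid f \in X_j \}, \quad \text{where } |X_j| = s+1 \text{ and } X_j \cap w = \{ e_j \}. \]
For \( f \in X_j - e_j \) and \( l \neq j \), the neighbors of \( w - e_j + f \) on the \( l \)-th line are \( w \) and, if \( f \in X_l \), the vertex \( w - e_l + f \).
\medskip

\textbf{Case \( \psi_1 = 2 \).} The sets \( X_j - e_j \) all coincide. Hence the union of the vertices on a line through \( w \) is the same \( (s+d) \)-set for all these lines.
By connectivity this set does not depend on \( w \), so \( G \) is a subgraph of \( J(s+d,d) \). Both graphs have valency \( ds \), so they are equal.
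\medskip

\textbf{Case \( \psi_1 = 1 \).} The sets \( X_j \) are pairwise disjoint. Let \( v = w - e_j + f \) be a neighbor of \( w \), and let \( f' \in X_l - e_l \) with \( l \neq j \).
The vertices \( v \) and \( w - e_l + f' \) have \( \mu = 2 \) common neighbors, which must be among
\[ w, \qquad w - e_j + f', \qquad w - e_l + f, \qquad v - e_l + f'. \]
The middle two sets are not vertices, as \( f' \notin X_j \) and \( f \notin X_l \). So \( v - e_l + f' \) is a vertex.
It follows that the lines through \( v \) give the same sets \( X_1, \dots, X_d \) as the lines through \( w \).
By connectivity every vertex is a transversal of these sets, so \( G \) is a subgraph of \( H(d,s+1) \). Again both graphs have valency \( ds \), so they are equal. \qed

\section{Proof of Theorem~\ref{main}}\label{smain}

Suppose that a nonidentity automorphism \( g \) of \( G \) moves \( \alpha n \) vertices, where
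\[ \alpha < \frac{1}{3d^3} \leq \frac{1}{81}. \]
We show that \( G \) is a crown, Johnson or Hamming graph. By Lemma~\ref{expand}, some moved vertex \( x \) has at least \( (1-\alpha)k/\bar d \) fixed neighbors.
All of them are adjacent to \( x^g \) as well, so \( d(x,x^g) \) is 1 or 2.
\medskip

\textbf{Case \( d(x,x^g) = 2 \).} Here \( \mu \geq k/(2d) \) and \( D_2 \leq \alpha n < n/(8d^2) \).
If \( G \) is not bipartite, then parts (1) and (3) of Lemma~\ref{dist} give \( D_2 \geq n/(2d^2) \).
If \( G \) is bipartite and \( k \leq n/4 \), then \( n_3 \geq n/2 - k \geq n/4 \), and part (2) gives \( D_2 \geq n/(8d^2) \). Both are impossible.

So \( G \) is bipartite and \( k > n/4 \). Any two vertices in the same part then have a common neighbor, whence \( d = 3 \).
Let \( G' \) be the graph joining the nonadjacent vertices in opposite parts. Its valency is \( k' = n/2 - k \), and \( 1 \leq k' < n/4 \).
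Suppose that \( k' \geq 2 \). Any two vertices in the same part have \( \mu' = k' - (k - \mu) \) common neighbors in \( G' \),
where \( \mu' > 0 \) since \( k' \geq 2 \), and \( \mu' < k' \) since \( k - \mu = b_2 > 0 \).
Thus \( G' \) is a bipartite distance-regular graph of diameter 3 with automorphism \( g \).
Having no triangles, it falls under the present case, and we have just shown that this is impossible for valency at most \( n/4 \).
Hence \( k' = 1 \), and \( G \) is a crown graph.
\medskip

From now on \( x \) and \( x^g \) are adjacent, so \( (1-\alpha)k \leq \bar d\lambda \) and \( D_1 \leq \alpha n \).
Lemma~\ref{dist}(1) gives \( \mu \leq \alpha k \). From \( k \leq \frac{81}{80} d\lambda \) we get \( \alpha k < 27\lambda/(80d^2) \), and therefore
\[ k \leq \bar d\lambda + \alpha k < \Bigl(\bar d + \frac14\Bigr)\lambda, \qquad \binom{d+1}{2}\mu \leq \frac23 d^2 \alpha k < \frac{\lambda}{4}. \]
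By Lemma~\ref{lines}, \( G \) has a \( g \)-invariant clique geometry with \( m \) lines through each vertex, where \( m < \bar d + \frac12 \) and \( m \leq d \).
As \( d < \lambda/4 \), each line has more than \( m \) vertices, and Lemma~\ref{regular} applies.
\medskip

\textbf{Case \( d(x,x^g) = 1 \) and \( \mu \geq 2 \).} Here \( m \geq 3 \), so \( \frac52 < \bar d \leq 2 + dn_3/n \), that is, \( n_3 > n/(2d) \).
Lemma~\ref{dist}(1) now gives \( \alpha n \geq D_1 > c_3 n/(dk) \). Hence \( c_3 < \alpha dk < k/m^2 = s/m \),
and \( G \) is a Johnson or Hamming graph by Theorem~\ref{char}.
\medskip

\textbf{Case \( d(x,x^g) = 1 \) and \( \mu = 1 \).} Like Kivva~\cite{kivvaJH}, we look at the action on lines.
The vertex-line incidence graph has no cycle of length at most~8. Indeed, two lines share at most one vertex;
a triangle of lines would give a vertex outside a line with two neighbors on it; and opposite corners of a quadrangle of lines
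would then be nonadjacent vertices with two common neighbors.

Let \( U \) be the set of moved vertices that lie on no fixed line. A moved line \( M \) has at most one vertex outside \( U \).
Otherwise \( M \) would lie on a path of length at most 4 in the incidence graph whose two ends are fixed by \( g \).
This path and its image would be different paths with the same ends, and would contain a cycle of length at most~8.

Since \( m \geq 2 \), a vertex is determined by the lines through it, so some line is moved and \( U \) is nonempty.
All \( m \) lines through a vertex of \( U \) are moved, so this vertex has at most \( m \) neighbors outside \( U \).
As \( |U| \leq \alpha n \), Lemma~\ref{expand} gives \( d \geq m \geq k/(2d) \). But \( k \geq \mu/\alpha > 3d^3 \).
This contradiction completes the proof. \qed

\end{document}
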